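\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\De}{\Delta}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\dd}{\mathrm{d}}

\title{A short construction of stationary gravitational modes\\ on Kerr-anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Graf: if a continuous path of Kerr-adS parameters crosses the Hawking-Reall threshold, then for each large azimuthal number $|m|$ the Teukolsky equations with conformal boundary conditions have a regular stationary mode at some point of the path, and these points approach the threshold as $|m|\to\infty$. We rescale the radial equation at distance $|m|^{-1/2}$ from the conformal boundary. In the limit its complex potential becomes real and quadratic, and the theorem follows from the signs of two explicit numbers and the intermediate value theorem. The proof also shows that the parameters obtained violate the Hawking-Reall bound, by an amount comparable to $1/|m|$.
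\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Kerr-anti-de Sitter} (Kerr-adS) metrics solve $\mathrm{Ric}(g)=-3k^2g$ and have the form
\begin{align*}
g=-\frac{\De}{\Xi^2\Sigma}\left(\dd t-a\sin^2\vt\,\dd\varphi\right)^2+\frac{\Sigma}{\De}\dd r^2+\frac{\Sigma}{\De_\vt}\dd\vt^2+\frac{\De_\vt\sin^2\vt}{\Xi^2\Sigma}\left(a\,\dd t-(r^2+a^2)\dd\varphi\right)^2,
\end{align*}
with
\begin{align*}
\De&:=(r^2+a^2)(1+k^2r^2)-2Mr, & \Sigma&:=r^2+a^2\cos^2\vt,\\
\De_\vt&:=1-a^2k^2\cos^2\vt, & \Xi&:=1-a^2k^2.
\end{align*}
The parameters $(M,a,k)$ are \emph{admissible} if $M,k>0$, $0\le ak<1$, and $\De$ has two distinct non-negative roots. Since $\De$ is strictly convex, the larger root $r_+>0$ is simple and depends continuously on the parameters. We work in the exterior region $r>r_+$.

Let a dot denote $\pr_r$, and set
\begin{align*}
X:=\Xi\left(a\pr_\varphi+(r^2+a^2)\pr_t\right),\qquad Y:=\Xi\left(a\sin\vt\,\pr_t+\frac{\pr_\varphi}{\sin\vt}\right).
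\end{align*}
After multiplication by $\Sigma$, the \emph{Teukolsky equations} \cite{Teu72,Kha83}, in the form used in \cite{GH23,Gra25}, are
\begin{align}\label{eq:Teuk}
(\mathcal R^\pm+\mathcal A^\pm)\alpha^{[\pm2]}=0,
\end{align}
where
\begin{align*}
\mathcal R^\pm&:=\pr_r(\De\pr_r\,\cdot\,)\pm2\dot\De\pr_r-\frac{X^2}{\De}\pm\frac{2\dot\De}{\De}X\mp8\Xi r\pr_t+6k^2r^2+(1\pm1)\ddot\De,\\
\mathcal A^\pm&:=\frac{1}{\sin\vt}\pr_\vt(\De_\vt\sin\vt\,\pr_\vt\,\cdot\,)+\frac{Y^2}{\De_\vt}\pm\frac{4i\cot\vt}{\De_\vt}\left(1-a^2k^2\cos2\vt\right)Y\\
&\qquad\mp8i\Xi a\cos\vt\,\pr_t-2\De_\vt-2a^2k^2-\frac{4\Xi^2\cot^2\vt}{\De_\vt}.
\end{align*}
The unknowns have spin weight $\pm2$. Recall that a smooth function $F$ on the sphere minus its poles is a \emph{smooth spin-$\pm2$-weighted function} if $e^{\pm2i\varphi}F$ extends smoothly to $\vt=0$ and $e^{\mp2i\varphi}F$ extends smoothly to $\vt=\pi$ (see \cite[Section 2.2]{DHR19}).

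Define
\begin{align*}
\alt^{[\pm2]}:=\De^{\pm1}(r^2+a^2)^{1/2}\alpha^{[\pm2]},\qquad r^\star:=-\int_r^\infty\frac{r^2+a^2}{\De}\,\dd r,\qquad t^\star:=t+r^\star-\frac1k\arctan(kr),
\end{align*}
and $L:=(X+\De\pr_r)/(r^2+a^2)$, $\underline L:=(X-\De\pr_r)/(r^2+a^2)$. A solution is called \emph{regular} if
\begin{itemize}
\item $\alt^{[\pm2]}$ are smooth functions of $(t,r^\star)\in\mathbb R\times(-\infty,0]$ with values in the smooth spin-$\pm2$-weighted functions, and
\item for all $p,q\in\mathbb N$, the functions $L^p(\De^{-1}\underline L)^q(\De^{\pm1}\alt^{[\pm2]})$ stay bounded as $r\to r_+$ on each level set of $t^\star$.
\end{itemize}
The \emph{conformal boundary conditions} are
\begin{align}\label{eq:BC}
\alt^{[+2]}-\overline{\alt^{[-2]}}=0,\qquad \pr_{r^\star}\alt^{[+2]}+\pr_{r^\star}\overline{\alt^{[-2]}}=0\qquad\text{at }r^\star=0.
\end{align}

The horizon is generated by $\pr_t+\om_+\pr_\varphi$, where $\om_+:=a/(r_+^2+a^2)$. Solutions annihilated by this Killing field are called \emph{stationary}. The field is causal in the whole exterior under the \emph{Hawking-Reall bound} \cite{HR99}
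\begin{align*}
\varepsilon:=a-kr_+^2<0.
\end{align*}
The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\Theta:s\in[0,1]\mapsto(M(s),a(s),k(s))$ be a continuous path of admissible parameters with $\varepsilon(0)<0<\varepsilon(1)$. There are constants $m_0,C>0$, depending only on $\Theta$, with the following property. For every integer $m$ with $|m|\ge m_0$ there is $s_m\in[0,1]$ such that, for the parameters $\Theta(s_m)$, the equations \eqref{eq:Teuk} have a non-trivial regular solution of the form
\begin{align}\label{eq:modes}
\alt^{[\pm2]}=e^{\pm im(\varphi-\om_+t)}R^{[\pm2]}(r)S^{[\pm2]}(\vt)
\end{align}
which satisfies \eqref{eq:BC}. Moreover,
\begin{align}\label{eq:rate}
\frac{1}{C|m|}\le\varepsilon(s_m)\le\frac{C}{|m|}.
\end{align}
In particular, $a(s_m)-k(s_m)r_+(s_m)^2\to0$ as $|m|\to\infty$.
\end{theorem}

\paragraph{Remarks on Theorem~\ref{thm:main}.}
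\begin{enumerate}
\item Apart from \eqref{eq:rate}, this is the main theorem of Graf \cite{Gra25}.
\item The lower bound in \eqref{eq:rate} shows that the black holes we obtain violate the Hawking-Reall bound. This was expected in \cite{Gra25}, on the basis of the numerics of \cite{CDHLS14}, but was not proved there.
\item The proof starts from \eqref{eq:Teuk} and assumes no result of \cite{GH23,Gra25}. It uses only Rellich's theorem and textbook facts on linear ODEs, namely Frobenius' method and continuous dependence on data and coefficients \cite{CL55}.
\end{enumerate}

\paragraph{Earlier results on the Hawking-Reall threshold.}
For the Klein-Gordon equation beyond the threshold, Dold \cite{Dol17} constructed stationary and growing modes. Following Shlapentokh-Rothman \cite{Shl14}, he combined a variational argument with continuity in the parameters. For linearised gravity, the onset of instability was computed numerically in \cite{CDHLS14}, and perturbations with negative canonical energy were constructed in \cite{GHIW16}. Graf and Holzegel \cite{GH23} excluded non-stationary real modes of \eqref{eq:Teuk}--\eqref{eq:BC}, and also stationary ones in part of the Hawking-Reall range. For some gravitational perturbations in higher dimensions, the approach of the onsets to the threshold at large azimuthal number is discussed in \cite{KLR06,HTY26}. To our knowledge, the proof in \cite{Gra25} is the only previous proof that the modes \eqref{eq:modes} exist.

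\paragraph{Comparison with Graf's argument.}
The obstacle in the Teukolsky case is that the radial potential is complex. Graf observed that it suffices to solve one radial equation, starting from the horizon, and to arrange the single real condition $\pr_{r^\star}|R|^2=0$ at infinity. We use this reduction, as well as his choice of the lowest angular eigenvalue.

He then follows $\pr_{r^\star}|R|^2$ on the whole half-line. A WKB expansion beyond leading order shows that this function is negative somewhere once the bound is violated. A ``no-rebound'' estimate, based on sign information for each part of the potential, shows that the first zero to appear is on the boundary. A mode stability theorem is then used for the accumulation statement.

We replace these three steps by one compactness argument, which gives the sign of $\pr_{r^\star}|R|^2$ \emph{on the boundary} at two well-chosen points of the path. The idea that modes of large angular momentum near the adS boundary are governed by a harmonic oscillator is not new. Gannot \cite{Gan14} used it for scalar fields on Schwarzschild-adS; see also \cite{DHMS12} and \cite[Appendix E]{KKL23}. What we add is that the imaginary part of the Teukolsky potential disappears at the oscillator scale, and that a monotonicity property of $|R|$ is enough to identify the limit.

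\paragraph{Overview of the proof of the main theorem.}
\begin{enumerate}
\item In Section~\ref{sec:sep} we write the radial equation in the variable $y=1/r$. Its solution $u$ which vanishes at the horizon gives a mode as soon as $Q:=\Re(\bar u\,\pr_yu)(0)$ vanishes.
\item In Section~\ref{sec:ang} we determine the lowest angular eigenvalue up to an error $O(|m|)$.
\item In Section~\ref{sec:limit} we rescale $y$ by a factor comparable to $|m|^{1/2}$. The radial equation tends to $v''=(\xi^2-E)v$, where $E$ is an explicit function of the parameters and of the angular eigenvalue, and $u$ tends to a bounded solution. This gives $Q<0$ where $E=1/2$ and $Q>0$ where $E=5/2$. (These two values lie on either side of the first Neumann eigenvalue $1$ of the half-line oscillator, and below its first Dirichlet eigenvalue $3$.)
\item In Section~\ref{sec:proof} we check that $E$ runs through $[1/2,5/2]$ along the path, and that $\varepsilon$ is comparable to $1/|m|$ while it does so.
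\end{enumerate}

\paragraph{Notations.}
If $a$ vanishes somewhere on the path, we discard the part of the path before the last time at which $a=\frac12kr_+^2$, and reparametrise. The hypothesis $\varepsilon(0)<0<\varepsilon(1)$ is preserved, so \emph{we assume from now on that $a>0$ on $[0,1]$}. The letters $c,C$ denote positive constants which depend only on $\Theta$ and may change from line to line. The phrase ``$|m|$ large'' refers to a threshold depending only on $\Theta$. We often omit the dependence on $s$ and $m$, and we write $\mu:=\Xi\om_+m$.

\section{The separated Teukolsky problem}\label{sec:sep}

\subsection{The angular and radial equations}
Set $y:=1/r$ and $y_+:=1/r_+$, and let a prime denote $\pr_y$. Define the polynomials
\begin{align*}
D&:=y^4\De=k^2+(1+a^2k^2)y^2-2My^3+a^2y^4,\\
N&:=1-r_+^2y^2,\\
P&:=2(1+a^2k^2)-18My+18a^2y^2.
\end{align*}
We have $D=(y_+-y)D_1$, where the polynomial $D_1$ is positive on $[0,y_+]$ and has coefficients continuous in $s$. For $\la\in\mathbb R$, the \emph{angular equation} is
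\begin{align}\label{eq:ang}
-\frac1{\sin\vt}\pr_\vt(\De_\vt\sin\vt\,\pr_\vt S)+GS=\la S,
\end{align}
where, with $H:=\Xi m(1-a\om_+\sin^2\vt)/\sin\vt$,
\begin{align}\label{eq:G}
G:=\frac{(H+2\Xi\cot\vt)^2+8a\Xi(ak^2m+\mu)\cos\vt}{\De_\vt}+2\De_\vt+2a^2k^2.
\end{align}
The \emph{radial equation} is
\begin{align}\label{eq:rad}
(Du')'=Vu,\qquad V:=\la-\frac{(\mu N+iD')^2}{D}-8i\mu r_+^2y-P.
\end{align}
Its coefficients are analytic on $[0,y_+)$, including at the conformal boundary $y=0$.

\begin{lemma}\label{lem:sep}
If $S$ solves \eqref{eq:ang} and $u$ solves \eqref{eq:rad} with the same $\la$, then
\begin{align}\label{eq:ansatz}
\alt^{[\pm2]}:=e^{\pm im(\varphi-\om_+t)}R\,S,\qquad R:=(1+a^2y^2)^{1/2}u,
\end{align}
defines a solution of \eqref{eq:Teuk}.
\end{lemma}

\begin{proof}
We have $\alpha^{[\pm2]}=e^{\pm im(\varphi-\om_+t)}\De^{\mp1}\psi S$ with $\psi:=yu$. On such functions $\Xi\pr_t$, $X$ and $Y$ act as multiplication by $\mp i\mu$, $\mp iK$ and $\pm iH$, where $K:=\mu(r^2-r_+^2)$. The identities
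\begin{align*}
1-a^2k^2\cos2\vt=\Xi+2a^2k^2\sin^2\vt,\qquad a^2k^2H\sin\vt+a\mu\De_\vt=a\Xi(ak^2m+\mu)
\end{align*}
show that the terms of $\mathcal A^\pm$ without $\pr_\vt$ add up to $-G$. Hence $\mathcal A^\pm\alpha^{[\pm2]}=-\la\alpha^{[\pm2]}$. Next,
\begin{align*}
\De^{\pm1}\left(\pr_r(\De\pr_r\,\cdot\,)\pm2\dot\De\pr_r\right)(\De^{\mp1}\psi)=\pr_r(\De\pr_r\psi)\mp\ddot\De\psi-\frac{\dot\De^2}{\De}\psi.
\end{align*}
So, for both signs, the equation $\mathcal R^\pm\alpha^{[\pm2]}=\la\alpha^{[\pm2]}$ follows from
\begin{align}\label{eq:psi}
\pr_r(\De\pr_r\psi)+\left(\frac{(K-i\dot\De)^2}{\De}+8i\mu r+6k^2r^2+\ddot\De-\la\right)\psi=0.
\end{align}
In the variable $y$ we have $K=\mu N/y^2$ and $\dot\De=4D/y^3-D'/y^2$, and
\begin{align*}
\frac1y\pr_r(\De\pr_r\psi)&=(Du')'+\left(\frac{D'}y-\frac{2D}{y^2}\right)u,\\
\frac{(K-i\dot\De)^2}{\De}+8i\mu r&=\frac{(\mu N+iD')^2}{D}+8i\mu r_+^2y+\frac{8D'}{y}-\frac{16D}{y^2},\\
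6k^2r^2+\ddot\De&=\frac{18k^2}{y^2}+2(1+a^2k^2).
\end{align*}
Since $9D'/y-18(D-k^2)/y^2=-18My+18a^2y^2$, equation \eqref{eq:psi} is \eqref{eq:rad}.
\end{proof}

\subsection{Shooting from the horizon}

\begin{lemma}\label{lem:hor}
Fix $m$ and a continuous function $s\mapsto\la(s)\in\mathbb R$. For each $s$, equation \eqref{eq:rad} has a non-zero solution $u$, analytic on $[0,y_+]$ and with $u(y_+)=0$, such that
\begin{align}\label{eq:Q}
Q(s):=\Re(\bar uu')\big|_{y=0}
\end{align}
is a continuous function of $s\in[0,1]$.
\end{lemma}

\begin{proof}
With $x:=y_+-y$, the equation reads $x^2\pr_x^2u+xf\pr_xu+gu=0$, where $f:=1+x\pr_xD_1/D_1$ and $g:=-xV/D_1$. These functions are holomorphic on a disc around $x=0$ independent of $s$, and are jointly continuous in $(s,x)$. Their Taylor coefficients are therefore continuous in $s$ and satisfy $|f_j|,|g_j|\le B^j$ for $j\ge1$, with $B$ independent of $s$. As $N=0$ and $D'=-D_1$ at $y_+$, we have $f_0=1$ and $g_0=-1$. Thus $u=\sum_{n\ge1}c_nx^n$ is a formal solution if
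\begin{align*}
c_1=1,\qquad(n^2-1)c_n=-\sum_{j=1}^{n-1}(jf_{n-j}+g_{n-j})c_j\quad(n\ge2).
\end{align*}
By induction, $c_n$ is continuous in $s$ and $|c_n|\le(2B)^{n-1}$. So the series converges, and $(u,u')$ is continuous in $s$ at a fixed small $x>0$. From there to $y=0$ the equation is non-singular, and continuous dependence concludes the proof.
\end{proof}

The next lemma is the reduction found in \cite[Section 2.2]{Gra25}.

\begin{lemma}\label{lem:target}
Let $S\ne0$ be a real solution of \eqref{eq:ang} such that $Se^{im\varphi}$ is a smooth spin-$+2$-weighted function. Let $u$ be the solution from Lemma~\ref{lem:hor}, with the same $\la$. If $Q=0$, then after multiplying $u$ by a constant of modulus one, \eqref{eq:ansatz} is a non-trivial regular solution of \eqref{eq:Teuk} satisfying \eqref{eq:BC}.
\end{lemma}

\begin{proof}
Since $Q=0$, we can choose the constant so that $u(0)\in\mathbb R$ and $u'(0)\in i\mathbb R$: make $u(0)$ real if it is non-zero, and make $u'(0)$ imaginary otherwise. We have $\pr_{r^\star}=-D(1+a^2y^2)^{-1}\pr_y$, so $R=u$ and $\pr_{r^\star}R=-k^2u'$ at $y=0$. As $S$ is real, \eqref{eq:BC} follows.

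The same formula for $\pr_{r^\star}$ shows that $R$ is smooth on $(-\infty,0]_{r^\star}$. By conjugation, $Se^{-im\varphi}$ is a smooth spin-$-2$-weighted function. Finally, $\De^{\pm1}R$ is smooth on $[r_+,\infty)$ because $u(y_+)=0$. On functions $e^{\pm im(\varphi-\om_+t)}F(r)S(\vt)$, the operators $L$ and $\De^{-1}\underline L$ act by
\begin{align*}
F\mapsto\frac{\De\dot F\mp iKF}{r^2+a^2}\qquad\text{and}\qquad F\mapsto-\frac{\dot F\pm i(K/\De)F}{r^2+a^2}.
\end{align*}
Both maps preserve $C^\infty([r_+,\infty))$, since $K(r_+)=0$. This gives regularity at the horizon.
\end{proof}

\section{The lowest angular eigenvalue}\label{sec:ang}
In this section we choose the separation constant. Set
\begin{align*}
\gamma:=\Xi^2(1-a\om_+)^2=\frac{\Xi^2r_+^4}{(r_+^2+a^2)^2}>0.
\end{align*}

\begin{lemma}\label{lem:ang}
For $|m|$ large there is a continuous function $\la_m:[0,1]\to\mathbb R$ such that
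\begin{align}\label{eq:la}
\gamma m^2-C\le\la_m\le\gamma m^2+C|m|,
\end{align}
and such that, for each $s$, equation \eqref{eq:ang} with $\la=\la_m(s)$ has a real solution $S\neq0$ for which $Se^{im\varphi}$ is a smooth spin-$+2$-weighted function.
\end{lemma}

\begin{proof}
Let $z:=\cos\vt$. By \eqref{eq:G},
\begin{align*}
G\sin^2\vt=m^2G_2+mzG_1+G_0,\qquad G_2:=\frac{\Xi^2(1-a\om_++a\om_+z^2)^2}{1-a^2k^2z^2},
\end{align*}
where $G_0,G_1$ are independent of $m$ and $|G_0|,|G_1|\le C$. We have $\gamma\le G_2\le\gamma+Cz^2$ and $|mzG_1|\le\frac\gamma2m^2z^2+C$. Dividing by $\sin^2\vt$ and using $\sin^{-2}\vt=1+\cot^2\vt$, we get for $|m|$ large
\begin{align}\label{eq:Gbounds}
\sin^{-2}\vt\le\gamma m^2-C+\cot^2\vt\le G\le\gamma m^2+C+Cm^2\cot^2\vt.
\end{align}

Let $\mathcal H$ be the Hilbert space of real functions on $(0,\pi)$ for which $\pr_\vt S$ and $S/\sin\vt$ belong to $L^2:=L^2(\sin\vt\,\dd\vt)$. By \eqref{eq:Gbounds}, the form
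\begin{align*}
\mathfrak q_s(S):=\int_0^\pi\left(\De_\vt(\pr_\vt S)^2+GS^2\right)\sin\vt\,\dd\vt
\end{align*}
is equivalent to the squared norm of $\mathcal H$. The inclusion $\mathcal H\subset L^2$ is compact, by Rellich's theorem away from the poles and by the weight $1/\sin\vt$ near them. Hence
\begin{align*}
\la_m(s):=\min\left\{\mathfrak q_s(S):S\in\mathcal H,\ \|S\|_{L^2}=1\right\}
\end{align*}
is attained, and a minimiser $S$ solves \eqref{eq:ang}. The functions $\De_\vt$ and $G\sin^2\vt$ are positive and continuous in $(s,\vt)\in[0,1]\times[0,\pi]$. So $\mathfrak q_{s'}/\mathfrak q_s\to1$ uniformly on $\mathcal H\setminus\{0\}$ as $s'\to s$, and $\la_m$ is continuous.

The lower bound in \eqref{eq:la} follows from \eqref{eq:Gbounds}. For the upper bound, use \eqref{eq:Gbounds} and the test function $T:=\sin^{|m|}\vt$. It satisfies $\pr_\vt T=|m|T\cot\vt$ and, by an integration by parts, $\|T\cot\vt\|_{L^2}^2=\|T\|_{L^2}^2/(2|m|)$.

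It remains to check smoothness at the poles. Equation \eqref{eq:ang} reads $\pr_z(\De_\vt(1-z^2)\pr_zS)=(G-\la)S$. At $z=\pm1$ we have $\De_\vt=\Xi$ and $(1-z^2)G=\Xi(m\pm2)^2$. So $z=\pm1$ is a regular singular point with exponents $\frac12|m\pm2|$ and $-\frac12|m\pm2|$. The negative exponent is excluded by $S\in\mathcal H$. Near $z=\pm1$ we therefore have $S=(\sin\vt)^{|m\pm2|}F_\pm(z)$ with $F_\pm$ analytic, and $e^{i(m\pm2)\varphi}S$ is smooth at that pole.
\end{proof}

From now on $\la=\la_m(s)$, and $Q_m(s)$ denotes the corresponding continuous function \eqref{eq:Q}.

\section{High-frequency solutions near the conformal boundary}\label{sec:limit}
Define
\begin{align}\label{eq:E}
\beta:=1+a^2k^2+2k^2r_+^2,\qquad\nu:=\frac{|\mu|\sqrt\beta}{k^3},\qquad E_m(s):=\frac{\mu^2/k^2-\la_m}{k^2\nu}.
\end{align}
Since $a>0$, we have $c|m|\le\nu\le C|m|$. This section proves the following proposition.

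\begin{proposition}\label{prop:sign}
For $|m|$ large and all $s\in[0,1]$,
\begin{align*}
E_m(s)=\tfrac12\implies Q_m(s)<0,\qquad\qquad E_m(s)=\tfrac52\implies Q_m(s)>0.
\end{align*}
\end{proposition}

\subsection{The leading part of the potential}
The inequality $D\ge k^2N^2$ is also used in \cite[Section 4.1]{Gra25}. We need it in the following form.

\begin{lemma}\label{lem:h}
We have $1-k^2N^2/D=y^2h(y)$, where $h$ is positive and continuous on the compact set $\{(s,y):0\le s\le1,\ 0\le y\le y_+(s)\}$, and $h(0)=\beta/k^2$.
\end{lemma}

\begin{proof}
The polynomial $D-k^2N^2=\beta y^2-2My^3+(a^2-k^2r_+^4)y^4$ vanishes at $y_+$. So it equals $y^2(y_+-y)b(y)$, with $b$ affine in $y$ and continuous in $s$. We have $b(0)=\beta r_+>0$. Since $N^2$ vanishes to second order at $y_+$, we also have $y_+^2b(y_+)=D_1(y_+)>0$. Thus $b>0$ on $[0,y_+]$, and we take $h:=b/D_1$.
\end{proof}

\subsection{The limit equation}
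The next lemma is a classical property of parabolic cylinder functions. We include a proof.

\begin{lemma}\label{lem:weber}
Let $v:[0,\infty)\to\mathbb C$ be a non-zero bounded solution of
\begin{align}\label{eq:weber}
\pr_\xi^2v=(\xi^2-E)v.
\end{align}
Then $\Re(\bar v\,\pr_\xi v)(0)$ is negative if $E=1/2$, and positive if $E=5/2$.
\end{lemma}

\begin{proof}
The solution with $v=\pr_\xi v=1$ at some $\xi_1>\sqrt E$ is convex and unbounded on $[\xi_1,\infty)$. So the bounded solutions form a space of dimension at most one, and it suffices to exhibit one of them. Set
\begin{align*}
w(\xi):=e^{-\xi^2/2}\int_0^\infty e^{-\tau^2-2\xi\tau}\tau^{-3/4}\,\dd\tau.
\end{align*}
Then
\begin{align*}
\pr_\xi^2w-\left(\xi^2-\tfrac12\right)w=-2e^{-\xi^2/2}\int_0^\infty\pr_\tau\left(\tau^{1/4}e^{-\tau^2-2\xi\tau}\right)\dd\tau=0.
\end{align*}
The function $w$ and its derivatives decay rapidly, and $w(0)>0>\pr_\xi w(0)$. This settles the case $E=1/2$.

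If $w$ solves \eqref{eq:weber}, then $\widetilde w:=\xi w-\pr_\xi w$ satisfies $\pr_\xi\widetilde w=(1+E)w-\xi\widetilde w$, and hence solves \eqref{eq:weber} with $E+2$ in place of $E$. For the function $w$ above, $\widetilde w$ is bounded, $\widetilde w(0)=-\pr_\xi w(0)>0$, and $\pr_\xi\widetilde w(0)=\frac32w(0)>0$. This settles the case $E=5/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sign}}
Suppose that the implication fails for one of the values $E\in\{1/2,5/2\}$ and for arbitrarily large $|m|$. Then there are $m_j$ and $s_j$, with $|m_j|\to\infty$ and $E_{m_j}(s_j)=E$, such that $Q_{m_j}(s_j)$ does not have the stated strict sign. Let $u_j$ be the corresponding solutions from Lemma~\ref{lem:hor}. Below, all parameters are evaluated at $(m_j,s_j)$. Set
\begin{align*}
\xi:=\sqrt\nu\,y,\qquad v_j(\xi):=\kappa_ju_j(y),
\end{align*}
where $\kappa_j>0$ is chosen so that $|v_j(0)|^2+|\pr_\xi v_j(0)|^2=1$. The domains $[0,\sqrt\nu\,y_+)$ exhaust $[0,\infty)$, and \eqref{eq:rad} becomes
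\begin{align}\label{eq:rescaled}
\pr_\xi(A_j\pr_\xi v_j)=W_jv_j,\qquad A_j:=\frac D{k^2},\qquad W_j:=\frac V{k^2\nu}.
\end{align}
By Lemma~\ref{lem:h} and \eqref{eq:E},
\begin{align}\label{eq:W}
W_j=\frac{h(y)}{h(0)}\xi^2-E+\frac1{k^2\nu}\left(\frac{(D')^2}D-P\right)-\frac{i\mu}{k^2\nu}\left(\frac{2ND'}{D}+8r_+^2y\right).
\end{align}

\emph{Step 1: a limit exists.} For bounded $\xi$ we have $y=O(\nu^{-1/2})$. The third term of \eqref{eq:W} is then $O(\nu^{-1})$. The imaginary term is $O(y)$, because $|\mu|\le C\nu$ and $D'(0)=0$. Hence $A_j\to1$ and $W_j\to\xi^2-E$ locally uniformly on $[0,\infty)$. Pass to a subsequence along which the unit vectors $(v_j(0),\pr_\xi v_j(0))$ converge. Continuous dependence, applied to the first order system for $(v_j,A_j\pr_\xi v_j)$, shows that $v_j$ converges in $C^1_{\mathrm{loc}}([0,\infty))$ to a non-zero solution $v$ of \eqref{eq:weber}.

\emph{Step 2: the limit is bounded.} Since $h(y)/h(0)\ge c$, $(D')^2/D\ge0$ and $|P|\le C$, formula \eqref{eq:W} gives $\Re W_j\ge c\xi^2-C$ on the whole domain. So there is $\xi_0$, independent of $j$, such that for $\xi\ge\xi_0$
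\begin{align*}
\pr_\xi\left(A_j\pr_\xi|v_j|^2\right)=2A_j|\pr_\xi v_j|^2+2\Re(W_j)|v_j|^2\ge0.
\end{align*}
The function $A_j\pr_\xi|v_j|^2$ vanishes at the horizon, which is the right endpoint of the domain. It is therefore non-positive for $\xi\ge\xi_0$, so $|v_j|$ is non-increasing there. In the limit, $|v|$ is non-increasing on $[\xi_0,\infty)$, and $v$ is bounded.

Finally,
\begin{align*}
\kappa_j^2\nu^{-1/2}Q_{m_j}(s_j)=\Re(\bar v_j\,\pr_\xi v_j)(0)\longrightarrow\Re(\bar v\,\pr_\xi v)(0).
\end{align*}
By Lemma~\ref{lem:weber}, $Q_{m_j}(s_j)$ has the stated sign for large $j$. This is a contradiction. \qed

\section{Proof of the main theorem}\label{sec:proof}
The Hawking-Reall threshold enters through the identity
\begin{align*}
\frac{\mu^2}{k^2}-\gamma m^2=\Gamma m^2\varepsilon,\qquad\Gamma:=\frac{\Xi^2(a+kr_+^2)}{k^2(r_+^2+a^2)^2}\in[c,C].
\end{align*}
Together with \eqref{eq:la} and \eqref{eq:E}, it gives
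\begin{align}\label{eq:Eeps}
\Gamma m^2\varepsilon-C|m|\le k^2\nu E_m\le\Gamma m^2\varepsilon+C.
\end{align}
Recall that $c|m|\le\nu\le C|m|$ and $\varepsilon(0)<0<\varepsilon(1)$. Hence $E_m(0)<1/2$ and $E_m(1)>5/2$ for $|m|$ large.

The function $E_m$ is continuous. Let $s''$ be the first time at which it equals $5/2$, and let $s'$ be the last time before $s''$ at which it equals $1/2$. Then $1/2\le E_m\le5/2$ on $[s',s'']$, and Proposition~\ref{prop:sign} gives
\begin{align*}
Q_m(s')<0<Q_m(s'').
\end{align*}
Since $Q_m$ is continuous, it vanishes at some $s_m\in(s',s'')$. Lemmas~\ref{lem:ang} and~\ref{lem:target} then give a non-trivial regular mode \eqref{eq:modes} satisfying \eqref{eq:BC} for the parameters $\Theta(s_m)$.

Inserting $1/2\le E_m(s_m)\le5/2$ in \eqref{eq:Eeps}, we obtain
\begin{align*}
c|m|-C\le\Gamma m^2\varepsilon(s_m)\le C|m|.
\end{align*}
For $|m|$ large this is \eqref{eq:rate}, and Theorem~\ref{thm:main} is proved. \qed

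\begin{remark}
The step $w\mapsto\widetilde w$ in Lemma~\ref{lem:weber} multiplies $w(0)\pr_\xi w(0)$ by $-(1+E)$, and it can be iterated. The same proof therefore shows that, for fixed $n\in\mathbb N$ and $|m|\ge m_0(\Theta,n)$, the function $Q_m$ has the sign of $(-1)^{n+1}$ wherever $E_m=2n+\frac12$. So there is a mode with $2n+\frac12<E_m<2n+\frac52$. In particular, the number of distinct parameters on the path which carry a stationary mode of azimuthal number $m$ tends to infinity with $|m|$.
\end{remark}

\end{document}
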